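\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\mA}{\mathbf{A}}\newcommand{\mE}{\mathbf{E}}
\newcommand{\mH}{\mathbf{H}}\newcommand{\mI}{\mathbf{I}}
\newcommand{\mK}{\mathbf{K}}\newcommand{\mM}{\mathbf{M}}
\newcommand{\mP}{\mathbf{P}}\newcommand{\mU}{\mathbf{U}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\Ball}{\mathtt{BallSearch}}
\newcommand{\Locate}{\mathtt{Locate}}
\newcommand{\Separate}{\mathtt{Separate}}
\newcommand{\Solve}{\mathtt{SolveModel}}
\newenvironment{alg}[1]{\par\medskip\hrule\smallskip\noindent\textbf{#1}\begin{enumerate}\setlength{\itemsep}{0pt}}{\end{enumerate}\hrule\medskip}

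\title{Geometric Median in $O(\log\log\frac1\epsilon)$ Newton Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The geometric median of $n$ points in $\R^d$ minimizes the sum of the Euclidean distances to them. Cohen, Lee, Miller, Pachocki and Sidford gave a randomized algorithm that approximates the minimum within a factor $1+\epsilon$ in time $O(nd\log^3\frac1\epsilon)$. We give a deterministic algorithm that takes $O(\log\log\frac1\epsilon)$ Newton steps on every input and runs in time
\[
O\Big(nd\cdot\min\Big\{\min(n,d)\log\log\tfrac1\epsilon,\ \log\tfrac1\epsilon\big/\log\log\tfrac1\epsilon\Big\}\Big).
\]
In fixed dimension this is $O(n\log\log\frac1\epsilon)$, and we show that $\Omega(\log\log\frac1\epsilon)$ operations are necessary already for four weighted points in the plane. The algorithm approximates the location of the median as well as its cost, with no dependence on a condition number. In every dimension it can be implemented in a number of \emph{bit} operations that is nearly linear in $nd$ times the number of bits of precision.
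\end{abstract}

\section{Introduction}

Given points $a_1,\dots,a_n\in\R^d$ and weights $w_i>0$ with sum $W$, the geometric median or Fermat--Weber problem asks for a minimizer $x_*$ of
\[
f(x)=\sum_{i\in[n]}w_i\norm{x-a_i}.
\]
A point $x$ with $f(x)\le(1+\epsilon)f(x_*)$ is a \emph{$(1+\epsilon)$-approximate median}. Cohen, Lee, Miller, Pachocki and Sidford \cite{CLMPS} compute one in time $O(nd\log^3\frac1\epsilon)$ with constant probability. This is the best published high accuracy bound that we know of.

Their algorithm, like the ellipsoid and interior point methods before it, gains a bounded number of digits per iteration. Newton's method doubles the number of digits, but only in a neighborhood of $x_*$ that can be arbitrarily small. We show that the quadratic rate can be had, up to constants, on every instance.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,\frac14]$, Algorithm 1 deterministically computes a point $x$ with $\norm{x-x_*}\le\epsilon f(x_*)/W$ for a geometric median $x_*$, in time
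\[
O\left(nd\cdot\min\left\{\min(n,d)\log\log\frac1\epsilon,\ \frac{\log\frac1\epsilon}{\log\log\frac1\epsilon}\right\}\right).
\]
In particular, $x$ is a $(1+\epsilon)$-approximate median.
\end{theorem}

The distance guarantee is strictly stronger than the guarantee on cost. For the four points $(\pm1,\pm\delta)$ the median is the origin, yet $(\frac12,0)$ is a $(1+O(\delta^2))$-approximate median.

Time in Theorem~\ref{thm:main} counts arithmetic operations, as in \cite{CLMPS}. At high accuracy the length of the numbers matters as well. An algorithm that makes $L$ passes over the input at $L$ bits of precision is quadratic in $L$, and one that makes $L^3$ passes is quartic. Ours can be made nearly linear, in every dimension.

\begin{theorem}\label{thm:bit}
Let the coordinates and weights be integers of absolute value below $2^B$, let $L\ge1$, and put $P=B+L+\lceil\log nd\rceil$. A point within distance $2^{-L}$ of a geometric median can be computed deterministically in $O(ndP\log^3(ndP))$ bit operations.
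\end{theorem}

For $L=O(B)$ this is the length of the input, up to logarithmic factors. Next, the doubly logarithmic dependence in Theorem~\ref{thm:main} cannot be improved.

\begin{theorem}\label{thm:lower}
There is an instance with four weighted points in $\R^2$ on which every deterministic algorithm for the $(1+\epsilon)$-approximate median, in the model of Section~\ref{sec:notation}, performs $\Omega(\log\log\frac1\epsilon)$ operations.
\end{theorem}

One would like $O(nd\log\log\frac1\epsilon)$ arithmetic operations in all dimensions. We do not prove this. The following reduction shows what it would entail.

\begin{proposition}\label{prop:lin}
Let $\mU\in\R^{n\times d}$ with $\norm{\mU}_F^2\le\frac12$, let $\norm z\le1$ and $\delta\in(0,1)$. In time $O(nd)$ one can construct at most $2n+3$ weighted points in $\R^{d+1}$ such that the first $d$ coordinates of any $(1+c\delta^6)$-approximate median are within $\delta$ of $(\mI-\mU^\top\mU)^{-1}z$. Here $c>0$ is an absolute constant.
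\end{proposition}

Such a bound would therefore solve dense $d\times d$ systems of this form to accuracy $2^{-\mathrm{poly}(d)}$ in $O(d^2\log d)$ operations, and no such solver is known to us. We also leave open whether the product $n\log\log\frac1\epsilon$ is necessary in the plane. Our constants are large and we have not optimized them.

\subsection{Previous Work}

The oldest general method is Weiszfeld's iteration \cite{Wei}; see Beck and Sabach \cite{BS} for its history, its rate, and smoothed variants. Table~\ref{tab} lists bounds that are polylogarithmic in $\frac1\epsilon$. Sampling is preferable when $\epsilon$ is large. See the $O(d\epsilon^{-2})$ algorithm of \cite{CLMPS} and the recent coresets of \cite{CKP}, which we do not improve.

Newton-type methods were given by Overton \cite{Ove}, Li \cite{Li}, and G\"orner and Kanzow \cite{GK}. Their fast convergence is local, and these analyses do not bound the number of iterations uniformly over instances. Minsker and Strawn \cite{MS} turn cost guarantees into distance guarantees by a quadratic growth bound, which degenerates as the points approach a line. Bajaj \cite{Baj} showed that the median is in general not expressible by radicals. Theorem~\ref{thm:lower} is a quantitative statement in the same spirit.

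\begin{table}[h]\centering\small
\begin{tabular}{|l|l|l|}\hline
\textbf{Authors}&\textbf{Runtime}&\textbf{Comments}\\\hline
Chandrasekaran and Tamir \cite{CT}&$\widetilde O(n\,\mathrm{poly}(d)L)$&Ellipsoid method\\
Xue and Ye \cite{XY}&$\widetilde O((d^3+d^2n)\sqrt n\,L)$&Interior point\\
Cohen et al.\ \cite{CLMPS}&$O(ndL^3)$&Interior point, randomized\\\hline
This paper&$O(nd\min(n,d)\log L)$&Deterministic, distance guarantee\\
This paper&$O(ndL/\log L)$&Deterministic, distance guarantee\\
This paper&$\widetilde O(ndL)$&Bit operations, $O(L)$-bit input\\\hline
\end{tabular}
\caption{High accuracy algorithms, with $L=\log\frac1\epsilon$.}\label{tab}
\end{table}

\subsection{Overview of the Algorithm}

\subsubsection*{Difficulties}
Two things keep Newton's method from converging quickly. The function $f$ is not smooth at the data points, and these may accumulate around $x_*$ at every scale. Moreover, the Hessian may be arbitrarily ill conditioned. A central observation of \cite{CLMPS} is that the Hessian has at most one small eigenvalue, so there is only one bad direction. We rely on this structure throughout, but we do not follow a central path.

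\subsubsection*{Searching a Ball}
Our main tool is an $O(nd)$ time test that, given a ball, either certifies that $x_*$ is outside it or locates $x_*$ to within a hundredth of its radius. The sublevel sets of $f$ can be needles of any thinness, so gradient descent alone does not suffice. We show that one smoothed Weiszfeld step lands within a constant number of needle widths of the needle's axis, and that a weighted least squares fit gives the direction of the axis to matching accuracy. The fit is computed with the Frequent Directions sketch \cite{Lib,GLPW}. A constant number of gradient steps from a constant number of points on the fitted line then suffices.

\subsubsection*{Getting Away from the Data}
Let $L\approx\log\frac1\epsilon$. With $O(\log L)$ tests we reach a point whose distance to $x_*$ is much smaller than that of all but $n/L^2$ of the data points. This is prune and search in the style of Megiddo \cite{Meg}. It also resembles the reduction from nearest neighbor to near neighbor queries \cite{HP}, with the unknown $x_*$ as the query.

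\subsubsection*{Newton Steps}
We then keep the few near points exactly and replace the others by Taylor expansions, as in a proximal Newton method \cite{LSS}. If the expansion is made after a smoothed Weiszfeld step, the Euclidean error decreases superlinearly with absolute constants. Each model is minimized by symmetric rank one updates, analyzed with a trace potential as in \cite{YLCZ,WFO}. The sketch supplies a starting matrix for which this potential is at most $2$. In the bit model we use instead a recursive form of iterative refinement, an idea that goes back to Kie\l basi\'nski \cite{Kie}.

\subsection{Paper Organization}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:prop} states the structural lemmas and Section~\ref{sec:alg} gives the algorithm. Their proofs are in Appendices~\ref{app:prop} and~\ref{app:alg}. Appendix~\ref{app:bit} proves Theorem~\ref{thm:bit}, and Appendix~\ref{app:lower} proves Theorem~\ref{thm:lower} and Proposition~\ref{prop:lin}. Appendix~\ref{app:tech} collects technical facts.

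\section{Notation}\label{sec:notation}

\subsection{General Notation}
Matrices are bold, norms are Euclidean or spectral, logarithms are binary, and $B(c,R)$ is a closed ball. For positive semidefinite $\mA$ we write $\norm x_{\mA}^2=x^\top\mA x$ and $\tail(\mA)=\tr\mA-\lambda_{\max}(\mA)$. For a unit vector $u$ let $\mP_u=\mI-uu^\top$. For unit vectors $u,v$ we use the elementary identity
\begin{equation}\label{eq:sine}
\norm{\mP_u-\mP_v}=\norm{\mP_uv}=\norm{\mP_vu}.
\end{equation}
Outside Appendix~\ref{app:bit}, an algorithm is a finite program with rational constants. It performs $+,-,\times,\div,\sqrt{\ }$ and comparisons on real numbers at unit cost, and it has no floor function.

\subsection{Problem Notation}
Collinear instances are recognized and solved exactly in time $O(nd)$ by weighted selection \cite{BFPRT}. We therefore assume that $a_1,a_2,a_3$ form a triangle, with least altitude $s_0>0$. Then $f$ is strictly convex and $x_*$ is unique. Let $r_i^*=\norm{x_*-a_i}$. Since $0\in\partial f(x_*)$, there are vectors $u_i^*$ with
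\begin{equation}\label{eq:opt}
\norm{u_i^*}\le1,\qquad x_*-a_i=r_i^*u_i^*,\qquad\sum_iw_iu_i^*=0.
\end{equation}
We fix the constants $\gamma=1/800$ and $\eta_0=10^{-9}$.

\section{Properties of the Objective}\label{sec:prop}

\subsection{How Curved Is One Term?}

\begin{lemma}\label{lem:norm}
Let $r\ge0$ and $\norm u\le1$, with $\norm u=1$ if $r>0$. Then $\Delta=\norm{ru+h}-r-\ip uh$ is nonnegative, and
\begin{enumerate}
\item[(a)] $2\norm{ru+h}\,\Delta\ge\norm h^2-\ip uh^2$;
\item[(b)] $\Delta\le2\norm h$, and $\Delta\le\norm h^2/(2r)$ if $r>0$;
\item[(c)] $\big|\Delta-\norm{\mP_uh}^2/(2r)\big|\le\norm h\,\norm{\mP_uh}^2/r^2$ if $r>0$ and $\norm h\le r/2$.
\end{enumerate}
\end{lemma}

\subsection{Where Does a Weiszfeld Step Land?}
Suppose $\norm{c-x_*}\le\ell$ with $\ell>0$. Define
\begin{equation}\label{eq:weis}
\rho_i=\norm{a_i-c}+\ell,\qquad\omega_i=\frac{w_i}{\rho_i},\qquad b=\frac{\sum_i\omega_ia_i}{\sum_i\omega_i},\qquad\nu=\frac{s_0^2}4\min_{i\le3}\frac{w_i}{\rho_i^3}.
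\end{equation}
For the analysis only, let $\mH_*=\sum_i\omega_i(\mI-u_i^*u_i^{*\top})$ and $\mu_*=\lambda_{\min}(\mH_*)$. The last bound below says that $b$ is as close to $x_*$, in the norm of $\mH_*$, as if its error lay entirely along the bad direction.

\begin{lemma}\label{lem:weis}
(a) $\mu_*\ge\nu>0$. (b) If $\norm h\le\ell$ then $f(x_*+h)-f(x_*)\ge\frac14\norm h_{\mH_*}^2$. (c) $\norm{b-x_*}\le2\ell$ and $\norm{b-x_*}_{\mH_*}^2\le8\mu_*\ell^2$.
\end{lemma}

\subsection{How Good Is a Newton Step?}
Suppose in addition that $r_i^*\ge r$ for all $i$ outside a set $N\subseteq[n]$, and that $\eta=\ell/r\le\eta_0$. For $i\notin N$ write $b-a_i=r_iu_i$ with $r_i=\norm{b-a_i}$. The \emph{model} at $(c,\ell)$ is
\begin{equation}\label{eq:model}
\hat f(x)=\sum_{i\in N}w_i\norm{x-a_i}+\sum_{i\notin N}w_i\Big(r_i+\ip{u_i}{x-b}+\frac{\norm{\mP_{u_i}(x-b)}^2}{2r_i}\Big)+\frac{\eta\nu}2\norm{x-b}^2.
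\end{equation}
The last term only serves to make $\hat f$ strongly convex.

\begin{lemma}\label{lem:newton}
The minimizer $\hat x$ of $\hat f$ satisfies $\norm{\hat x-x_*}\le100\sqrt\eta\,\ell\le\ell$.
\end{lemma}

\section{Geometric Median in Few Newton Steps}\label{sec:alg}

The algorithm first reaches the setting of Lemma~\ref{lem:newton} and then applies that lemma repeatedly. Its subroutines are described below.

\begin{alg}{Algorithm 1: $\mathtt{NewtonMedian}(\epsilon)$}
\item Let $L$ be the least power of two with $2^{-L}\le\epsilon/2$. Let $c_0=\frac1W\sum_iw_ia_i$, and rescale space so that $f(c_0)=W$.
\item Run $\Separate(c_0,L,L^2)$. If it returns a point, output that point. Otherwise it returns $(N,r,c)$; set $\ell=\eta_0r$.
\item While $\ell>2^{-L}$: let $\eta=\ell/r$, replace $c$ by the output of $\Solve$ on the model at $(c,\ell)$, and replace $\ell$ by $\eta^{1/4}\ell$.
\item Output $c$.
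\end{alg}

\subsection{Searching a Ball}
Let $\sigma=\gamma/16$. Define $\psi(s)=s$ for $s\ge\sigma$ and $\psi(s)=(s^2+\sigma^2)/(2\sigma)$ for $0\le s<\sigma$. The Huber smoothing $f_\sigma(x)=\sum_iw_i\psi(\norm{x-a_i})$ is convex and is at least $f$. Below, $T$ is a sufficiently large absolute constant.

\begin{alg}{Algorithm 2: $\Ball(c,R)$}
\item Change coordinates so that $c=0$ and $R=1$. Let $\rho_i=\norm{a_i}+2$, and scale the weights so that the numbers $p_i=w_i/\rho_i$ sum to $1$. Let $b=\sum_ip_ia_i$.
\item Apply Lemma~\ref{lem:sketch} to the vectors $z_i=\sqrt{p_i}\,(a_i-b)/\rho_i$ to get a unit vector $v$.
\item Take as starting points $0$ and the projections onto $B(0,2)$ of $b+tv$, for $t\in\frac\gamma4\mathbb Z\cap[-5,5]$.
\item From each one, run $T$ steps of projected gradient descent on $f_\sigma$ over $B(0,2)$, with step size $\sigma/5$. Output the final point with the smallest value of $f$.
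\end{alg}

\begin{lemma}\label{lem:ball}
$\Ball(c,R)$ takes time $O(nd)$. Its output $x$ satisfies $f(x)\le\max\{f(y),f(z)\}$ for all $y,z\in B(c,R)$ with $\norm{y-z}\ge\gamma R$.
\end{lemma}

The test $\Locate(c,R)$ computes $x=\Ball(c,4R)$. It returns $x$ if $\norm{x-c}\le2R$, and otherwise it reports \emph{far}.

\begin{lemma}\label{lem:locate}
If $\Locate(c,R)$ reports far, then $\norm{x_*-c}>R$. If it returns $x$, then $\norm{x-x_*}\le R/100$ and $\norm{x_*-c}\le2.1R$.
\end{lemma}

Thus, once a ball containing $x_*$ is known, each further call shrinks it by a factor of $100$.

\subsection{Separating the Median from the Data}

\begin{lemma}\label{lem:sep}
Let $\norm{c_0-x_*}\le1$, let $L\ge2$ be a power of two, and let $q\ge2$. There is a procedure $\Separate(c_0,L,q)$ that makes $O(\log q+\log L)$ calls to $\Locate$ and takes time $O(nd(\log q+\log L))$. It returns either a point within $2^{-L}$ of $x_*$, or a triple $(N,r,c)$ with
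\[
|N|\le n/q,\qquad2^{-L}/360\le r\le1,\qquad r_i^*\ge r\text{ for }i\notin N,\qquad\norm{c-x_*}\le\eta_0r.
\]
\end{lemma}

\subsection{Minimizing the Model}

\begin{lemma}\label{lem:solve}
In the setting of Lemma~\ref{lem:newton}, suppose that $|N|\le n/L^2$ and $\lambda=\log\frac1\eta\le L$. There is a procedure $\Solve$ that finds a point within $\sqrt\eta\,\ell$ of $\hat x$ in time $O(nd\min\{n,d,\lambda/\log\lambda\})$.
\end{lemma}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Repeated squaring finds $L$ and $2^{-L}$ in $O(\log L)$ operations. As in \cite{CLMPS}, the triangle inequality gives
\[
\norm{c_0-x_*}\le f(x_*)/W\le f(c_0)/W\le2f(x_*)/W.
\]
So after rescaling we have $\norm{c_0-x_*}\le1$, and an error of $2^{-L}$ suffices. Step 2 takes time $O(nd\log L)$ by Lemma~\ref{lem:sep}.

Step 3 maintains $\norm{c-x_*}\le\ell$. Indeed, by Lemmas~\ref{lem:newton} and~\ref{lem:solve} the new error is at most $101\sqrt\eta\,\ell\le\eta^{1/4}\ell$, since $\eta\le\eta_0$. Each iteration multiplies $\lambda=\log\frac1\eta$ by $\frac54$. Also $\lambda\le L$ whenever an iteration is executed, because $r\le1$. Hence there are $O(\log L)$ iterations, and the values $\lambda/\log\lambda$ sum to $O(L/\log L)$. This gives both time bounds. The last claim holds because $f$ is $W$-Lipschitz.
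\end{proof}

If we take $q=n+1$ instead, then $N$ is empty and each model is quadratic. The algorithm then consists of $O(nd\log(nL))$ operations and $O(\log L)$ linear systems, for which any solver may be used. This is the version used in Appendix~\ref{app:bit}.

\appendix
\section{Properties of the Objective (Proofs)}\label{app:prop}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Let $t=\norm{ru+h}$ and $s=r+\ip uh$. Then $|s|\le t$, $\Delta=t-s$, and $\Delta\,(t+s)=\norm h^2-\ip uh^2$. Part (a) follows from $t+s\le2t$, and part (c) from $|t+s-2r|\le2\norm h$. Part (b) follows from the triangle inequality and from $t\le(t^2+r^2)/(2r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weis}]
Note that $r_i^*\le\rho_i\le r_i^*+2\ell$. Let $e$ be a unit eigenvector of $\mH_*$ for $\mu_*$. Then
\begin{equation}\label{eq:mu}
\mu_*=\sum_i\omega_i\big(1-\ip e{u_i^*}^2\big)\ge\sum_i\omega_i\norm{\mP_eu_i^*}^2.
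\end{equation}
(a) The distance from $a_i$ to the line $x_*+\R e$ is $r_i^*\norm{\mP_eu_i^*}\le\rho_i\norm{\mP_eu_i^*}$. Every line misses one of $a_1,a_2,a_3$ by at least $s_0/2$, so \eqref{eq:mu} gives $\mu_*\ge\nu$.

(b) By \eqref{eq:opt}, $f(x_*+h)-f(x_*)=\sum_iw_i\big(\norm{r_i^*u_i^*+h}-r_i^*-\ip{u_i^*}h\big)$. Apply Lemma~\ref{lem:norm}(a), using $\norm{r_i^*u_i^*+h}\le2\rho_i$.

(c) Let $\kappa=\sum_i\omega_i$. Since $\sum_i\omega_i\rho_iu_i^*=0$,
\[
b-x_*=-\frac1\kappa\sum_i\omega_ir_i^*u_i^*=\frac1\kappa\sum_i\omega_i(\rho_i-r_i^*)u_i^*.
\]
Hence $\norm{b-x_*}\le2\ell$. By Jensen's inequality and \eqref{eq:mu}, $\norm{\mP_e(b-x_*)}^2\le4\ell^2\mu_*/\kappa$. Finally, $\mH_*\preceq\kappa\mI$ gives $\norm z_{\mH_*}^2\le\mu_*\norm z^2+\kappa\norm{\mP_ez}^2$ for every $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:newton}]
Let $x=x_*+h$ with $\norm h\le\ell$. Put $z=b-x_*$ and $k=x-b=h-z$, so that $\norm k\le3\ell$. Fix $i\notin N$. Then $r_i\ge r_i^*-2\ell\ge0.8r_i^*$ and $\rho_i\le2r_i$. By Lemma~\ref{lem:norm}(c), the $i$th terms of $f(x)$ and $\hat f(x)$ differ by at most
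\[
3\ell w_i\norm{\mP_{u_i}k}^2/r_i^2\le8\eta\,\omega_i\norm{\mP_{u_i}k}^2.
\]
Since $r_iu_i=z+r_i^*u_i^*$, identity \eqref{eq:sine} gives $\norm{\mP_{u_i}-\mP_{u_i^*}}=\norm{\mP_{u_i^*}z}/r_i$. As $\norm k\le r_i$, it follows that $\norm{\mP_{u_i}k}\le\norm{\mP_{u_i^*}h}+2\norm{\mP_{u_i^*}z}$. Square this, sum over $i\notin N$, and use Lemma~\ref{lem:weis}(a) and (c):
\[
|\hat f(x)-f(x)|\le8\eta\big(2\norm h_{\mH_*}^2+8\norm z_{\mH_*}^2\big)+\tfrac92\eta\nu\ell^2\le16\eta\norm h_{\mH_*}^2+520\eta\mu_*\ell^2.
\]
Apply this at $x$ and at $x_*$, and use Lemma~\ref{lem:weis}(b), to get
\[
\hat f(x)-\hat f(x_*)\ge\tfrac18\mu_*\norm h^2-1040\eta\mu_*\ell^2.
\]
The right side is positive when $\norm h=100\sqrt\eta\,\ell$. By convexity, $\hat x$ lies inside this sphere.
\end{proof}

\section{Geometric Median in Few Newton Steps (Proofs)}\label{app:alg}

\subsection{Searching a Ball}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
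The running time is clear. Work in the normalization of the algorithm. By convexity we may shorten the segment so that $z-y=\gamma e$ with $\norm e=1$. Let $m$ be its midpoint, $F=\max\{f(y),f(z)\}$, and $D=F-f(m)\ge0$. Write $m-a_i=r_iu_i$ with $r_i\ge0$ and $\norm{u_i}=1$, and put
\[
\beta_i=\rho_i-r_i\in[1,3],\qquad G=\sum_iw_iu_i,\qquad\tau^2=\min\{1,D+\norm G^2\},\qquad I=\{i:r_i\le\gamma/4\}.
\]
Constants in $O(\cdot)$ depend only on $\gamma$.

Let $\delta_i=\frac12(\norm{y-a_i}+\norm{z-a_i})-r_i\ge0$, so that $\sum_iw_i\delta_i\le D$. Lemma~\ref{lem:norm}(a) with $h=\pm\gamma e/2$ gives $\delta_i\ge\gamma^2\norm{\mP_eu_i}^2/(8\rho_i)$. The triangle inequality gives $\delta_i\ge\gamma/4$ for $i\in I$. Therefore
\begin{equation}\label{eq:D}
\sum_ip_i\norm{\mP_eu_i}^2\le\frac{8D}{\gamma^2},\qquad\sum_{i\in I}w_i\le\frac{4D}\gamma,\qquad\sum_{i\in I}p_i\le\frac{2D}\gamma.
\end{equation}

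\emph{Step 1: some starting point is within $O(\tau)$ of a point $m'=m+te$ with $|t|\le\gamma/8$.}
If $\tau^2>\gamma/4$, take the starting point $0$ and $m'=m$. So assume $\tau^2=D+\norm G^2\le\gamma/4$. With $\xi=\sum_ip_i\beta_iu_i$ we have
\[
b-m=-\sum_ip_ir_iu_i=\xi-G.
\]
Thus $\norm{b-m}\le4$, and $\norm{\mP_e(b-m)}=O(\tau)$ by \eqref{eq:D}. Since $\norm{\mP_e(a_i-b)}/\rho_i\le\norm{\mP_eu_i}+\norm{\mP_e(b-m)}$, we get $\sum_i\norm{\mP_ez_i}^2=O(\tau^2)$. This sum is at least $\tail(\sum_iz_iz_i^\top)$, so Lemma~\ref{lem:sketch} gives $\sum_i\norm{\mP_vz_i}^2=O(\tau^2)$. By \eqref{eq:sine} and the triangle inequality, $\norm{z_i}\,\norm{\mP_ev}\le\norm{\mP_ez_i}+\norm{\mP_vz_i}$. Hence
\begin{equation}\label{eq:angle}
\norm{\mP_ev}^2\sum_i\norm{z_i}^2=O(\tau^2).
\end{equation}

We now bound $\sum_i\norm{z_i}^2$ from below. Let $t_i=\norm{b-a_i}$. We have $t_i\ge\ip{u_i}{b-a_i}=r_i+\ip{u_i}{b-m}$, and $\rho_i\le t_i+7$ because $\norm b\le5$. So
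\[
\min\{r_i,1\}+\ip{u_i}{b-m}\le\min\{t_i,5\}\le12\,t_i/\rho_i.
\]
Multiply by $p_i\beta_i$ and sum. By \eqref{eq:D} and the inequality $\ip\xi{\xi-G}\ge-\norm G^2/4$,
\[
36\sum_i\frac{p_it_i}{\rho_i}\ge\sum_ip_i\min\{r_i,1\}+\ip\xi{\xi-G}\ge\frac\gamma4\Big(1-\frac{2D}\gamma\Big)-\frac{\norm G^2}4\ge\frac\gamma8.
\]
By Jensen's inequality, $\sum_i\norm{z_i}^2\ge(\gamma/288)^2$. Now \eqref{eq:angle} gives $\norm{v-e}=O(\tau)$, after changing the sign of $v$ if necessary. This change does not affect the set of starting points.

Let $t_0=\ip{m-b}e\in[-4,4]$. Choose a grid value $t_1$ with $|t_1-t_0|\le\gamma/8$, and let $m'=m+(t_1-t_0)e$. Then
\[
b+t_1v-m'=\mP_e(b-m)+t_1(v-e)
\]
has norm $O(\tau)$. Projecting onto $B(0,2)$ does not increase the distance to $m'$.

\emph{Step 2: some $m''\in B(0,2)$ has $\norm{m''-m'}\le\tau$ and $f_\sigma(m'')\le F-\gamma\tau^2/128$.}
Let $g=\min\{1,\norm G\}\le\tau$, and let $k$ be the vector of length $\gamma g/32$ in the direction of $G$. For $i\notin I$ we have $w_i/r_i\le13p_i/\gamma$. By Lemma~\ref{lem:norm}(b) and \eqref{eq:D},
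\[
f(m-k)\le f(m)-\ip Gk+\frac{8D}\gamma\norm k+\frac7\gamma\norm k^2\le F-\frac34D-\frac{\gamma g^2}{64}.
\]
Let $m''=m'-k/2$. It is the midpoint of $m-k$ and $m+2te$, and the latter point lies on the segment $[y,z]$. Hence $f(m'')\le F-\frac38D-\gamma g^2/128$. Any $a_i$ within $\sigma$ of $m''$ has $r_i\le\frac\gamma8+\frac\gamma{64}+\frac\gamma{16}$, so $i\in I$. Consequently
\[
f_\sigma(m'')\le f(m'')+\frac\sigma2\cdot\frac{4D}\gamma\le F-\frac D4-\frac{\gamma g^2}{128}\le F-\frac{\gamma\tau^2}{128}.
\]

\emph{Step 3: descent.} On $B(0,2)$ we have $\rho_i\le\norm{x-a_i}+4\le\frac5\sigma\max\{\sigma,\norm{x-a_i}\}$. The $i$th term of $f_\sigma$ has curvature at most $w_i/\max\{\sigma,\norm{x-a_i}\}$, so $\nabla f_\sigma$ is $\frac5\sigma$-Lipschitz on this ball. Apply Lemma~\ref{lem:gd} to the starting point from Step 1, with comparison point $m''$. The final point $x$ of that run satisfies
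\[
f(x)\le f_\sigma(x)\le F-\gamma\tau^2/128+O(\tau^2/T).
\]
This is at most $F$ when $T$ is a large enough constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:locate}]
It suffices to show that $\norm{x-x_*}\le R/100$ whenever $x$ or $x_*$ lies in $B(c,3R)$. Suppose not. Then the segment $[x,x_*]$ has a piece of length $R/100$ inside $B(c,4R)$. Let $y,z$ be the endpoints of the half of this piece that is nearer to $x_*$. Then $\norm{y-z}=\gamma\cdot4R$, and both points are at distance at least $R/200$ from $x$. By convexity,
\begin{equation}\label{eq:margin}
\max\{f(y),f(z)\}\le f(x)-\frac R{200}\cdot\frac{f(x)-f(x_*)}{\norm{x-x_*}}<f(x).
\end{equation}
This contradicts Lemma~\ref{lem:ball}.
\end{proof}

\subsection{Separating the Median from the Data}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Start with $N=[n]$ and $c=c_0$. While $|N|>n/q$, compute the coordinatewise median $p$ of the points in $N$, ignoring weights. Then perform the following two steps.

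\emph{Pruning.} Let $R$ be the least radius for which $B(p,R)$ contains at least three quarters of $N$. We delete at least a quarter of $N$, in such a way that every deleted $i$ has $r_i^*\ge\norm{p-x_*}/60$.

If $R=0$, or if $\Locate(p,2R)$ reports far, delete the points in $B(p,R)$. They satisfy $r_i^*\ge\norm{p-x_*}/2$. Otherwise we obtain $x$ with $\norm{x-x_*}\le R/50$, and we know that $\norm{p-x_*}\le4.2R$. Delete the points with $\norm{a_i-x}>R/10$. They satisfy $r_i^*\ge0.08R\ge\norm{p-x_*}/60$.

Suppose that in the last case the surviving set $J$ has $|J|\ge\frac34|N|$. In each coordinate, at least half of $N$, and hence at least a third of $J$, is at least as far from $x$ as $p$ is. Summing over coordinates,
\[
\tfrac13|J|\,\norm{p-x}^2\le\sum_{i\in J}\norm{a_i-x}^2\le|J|(R/10)^2.
\]
So the points of $J$ lie in $B(p,(1+\sqrt3)R/10)$, which contradicts the minimality of $R$.

\emph{Updating $c$.} If $R'=\norm{p-c}>0$, call $\Locate(p,R'/5)$. If it returns a point, then $\norm{p-x_*}\le0.42R'<\norm{c-x_*}$, and we set $c=p$. If it reports far, then $\norm{c-x_*}\le\norm{p-x_*}+R'\le6\norm{p-x_*}$, and we keep $c$. Thus $\norm{c-x_*}$ never increases, and after this step it is at most $6\norm{p-x_*}$.

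The loop ends after $O(\log q)$ rounds, each of which takes time $O(nd)$ using linear time selection. At that point $\norm{c-x_*}\le1$, and $r_i^*\ge\norm{c-x_*}/360$ for all $i\notin N$.

\emph{Finding the scale.} If $\Locate(c,2^{-L})$ returns a point, output it. Otherwise, since $\Locate(c,1)$ returns a point, bisection finds $j\in[L]$ such that $\Locate(c,2^{-j+1})$ returns a point $x$ and $\Locate(c,2^{-j})$ reports far. This takes $O(\log L)$ calls, and each new radius is the geometric mean of two earlier ones. Let $r=2^{-j}/360$. Then $r_i^*\ge r$ for $i\notin N$, and $\norm{x-x_*}\le8r$. A constant number of further calls gives a point within $\eta_0r$ of $x_*$, which we return as the new $c$.
\end{proof}

\subsection{Minimizing the Model}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
Up to an additive constant, $\hat f(x)=\phi(x)+\ip g{x-b}+\frac12\norm{x-b}_{\mH}^2$, where $\phi$ is the sum over $N$ and
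\begin{equation}\label{eq:H}
g=\sum_{i\notin N}w_iu_i,\qquad\mA=\sum_{i\notin N}\frac{w_i}{r_i}u_iu_i^\top,\qquad\kappa=\tr\mA+\eta\nu,\qquad\mH=\kappa\mI-\mA.
\end{equation}
So $\hat f$ is $\mu$-strongly convex with $\mu=\tail(\mA)+\eta\nu>0$. Lemma~\ref{lem:sketch} gives a vector $y_0$ such that $\mE_0=\mA-y_0y_0^\top$ satisfies
\[
0\preceq\mE_0\preceq\mu\mI,\qquad\tr\mE_0\le2\mu.
\]
Since $0\preceq\mE_0\preceq\mA$, the rank of $\mE_0$ is at most $\min(n,d)$.

\emph{The iteration.} Let $\delta=\sqrt\eta\,\ell/12$ and $x_0=b$. For $j=0,1,\dots$, compute a point $x_{j+1}$ within $\delta$ of the minimizer $x^\circ$ of
\[
\Phi_j(x)=\hat f(x)+\tfrac12\norm{x-x_j}_{\mE_j}^2.
\]
Let $h_j=x_{j+1}-x_j$. Stop if $\mE_jh_j=0$, or if $3^k/k!\le\sqrt\eta/6$ for $k=j+1$. Otherwise set
\[
y_{j+1}=\mE_jh_j/\norm{h_j}_{\mE_j},\qquad\mE_{j+1}=\mE_j-y_{j+1}y_{j+1}^\top.
\]
By Cauchy--Schwarz, $\mE_{j+1}\succeq0$. Its kernel contains that of $\mE_j$ and also $h_j$, so the rank drops. There are therefore $O(\min\{n,d,\lambda/\log\lambda\})$ iterations.

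\emph{Convergence.} Let $\theta_j=\norm{\mE_jh_j}/(\mu\norm{h_j})\le1$, with $\theta_j=0$ if $\mE_jh_j=0$. An update along $h_j$ lowers the trace by $\norm{\mE_jh_j}^2/\norm{h_j}_{\mE_j}^2\ge\mu\theta_j$. Hence $\sum_j\theta_j\le2$.

Let $e_j=\norm{x_j-\hat x}$. Since $\mE_j(x_j-x^\circ)\in\partial\hat f(x^\circ)$, strong convexity gives
\begin{equation}\label{eq:mono}
\mu\norm{x^\circ-\hat x}^2\le\ip{\mE_j(x_j-x^\circ)}{x^\circ-\hat x}.
\end{equation}
The right side is at most $\frac14\norm{x_j-\hat x}_{\mE_j}^2\le\frac14\mu e_j^2$. So $\norm{x^\circ-\hat x}\le e_j/2$ and $e_{j+1}\le e_j/2+\delta$. Applying Cauchy--Schwarz to \eqref{eq:mono} instead gives $\norm{x^\circ-\hat x}\le\theta_j\norm{h_j}+\delta$. Also $\norm{h_j}\le e_j+e_{j+1}\le\frac32e_j+\delta$. Together,
\[
e_{j+1}\le\min\{\tfrac12,\tfrac32\theta_j\}\,e_j+3\delta.
\]
If the iteration stops because $\mE_jh_j=0$, the error is at most $3\delta$. Otherwise we use $e_0\le3\ell$ and the AM--GM inequality to get $e_k\le3\ell(3/k)^k+6\delta\le\sqrt\eta\,\ell$.

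\emph{Cost of an iteration.} Since $j\le n$, a product with $\mE_j$ takes time $O(nd)$. Up to a constant,
\[
\Phi_j(x)=\phi(x)+\ip{g+\mE_j(b-x_j)}{x-b}+\tfrac12\norm{x-b}_{\mM_j}^2,\qquad\mM_j=\kappa\mI-\sum_{i=0}^jy_iy_i^\top,
\]
and $\sum_i\norm{y_i}^2\le\tr\mA<\kappa$. If $N$ is empty, minimizing $\Phi_j$ is a linear system in $\mM_j$. The Sherman--Morrison formula maintains $\mM_j^{-1}$ as a multiple of $\mI$ plus $j+1$ rank one terms, at cost $O(nd)$ per iteration.

If $N$ is nonempty, then $n\ge L^2$. All $e_j$ are at most $3\ell$, so $\norm{x^\circ-b}\le5\ell$. Use Lemma~\ref{lem:virtual} to replace the linear and quadratic parts of $\Phi_j$ by $2j+5$ or fewer points in $\R^{d+1}$. Choose $\Lambda$ there so large that the error on $B(b,6\ell)$ is at most $\eta\nu\delta^2/20$. On the sphere of radius $\delta/2$ about $x^\circ$, the function $\Phi_j$ exceeds its minimum by at least $\eta\nu\delta^2/8$. So every minimizer over $\R^d$ of the new objective is within $\delta/2$ of $x^\circ$. The new instance is symmetric about $\R^d$, so projecting onto $\R^d$ does not increase its objective.

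If this instance is collinear, we solve it exactly and project. Otherwise its unique median lies in $\R^d\cap B(b,6\ell)$, and $O(\log\frac\ell\delta)=O(L)$ calls to $\Locate$ find it to within $\delta/2$. The instance has $|N|+O(L)$ points, so these calls take time $O((n/L^2+L)\,dL)=O(nd)$.
\end{proof}

\section{Nearly Linear Bit Complexity}\label{app:bit}

Multiplication, division and square roots at $k$ bits of precision cost $O(k\log k)$ bit operations \cite{HH,BZ}. We first treat the linear systems.

\begin{lemma}\label{lem:refine}
Let $\mZ\in\R^{n\times d}$ with $\norm{\mZ}^2\le\frac34$, and let $\norm z\le1$. A vector $h$ with $\norm{z-(\mI-\mZ^\top\mZ)h}\le2^{-k}$ can be computed in $O(ndk\log^2(ndk))$ bit operations, from the first $k+O(\log nd)$ bits of each entry of $\mZ$ and $z$.
\end{lemma}
\begin{proof}
For $k\le10$, sum a constant number of terms of the Neumann series. Otherwise let $k'=\lceil k/2\rceil+2$, and find $h_1$ recursively with residual at most $2^{-k'}$. Compute a vector $z'$ within $2^{-k-2}$ of that residual. Then $\norm{2^{k'-1}z'}\le1$, so we can recursively find $h_2$ for this right hand side, again with parameter $k'$. The residual of $h_1+2^{1-k'}h_2$ is at most $2^{-k-2}+2^{1-2k'}\le2^{-k-1}$. This leaves room to round the result to $k+O(\log nd)$ bits.

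With $s=k+\log nd$, the cost satisfies $T(k)\le2T(\lceil k/2\rceil+2)+O(nds\log s)$. The recursion has $O(\log k)$ levels and $O(k)$ nodes, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bit}]
Collinearity is tested, and collinear instances are solved, in exact integer arithmetic. Otherwise we run Algorithm 1 with the following changes. We start from $c_0=a_1$ and rescale by the least power of two that is at least $2^{B+1}\sqrt d$. Then $\norm{c_0-x_*}\le1$, as $x_*$ lies in the convex hull of the data. The required number of bits becomes $O(P)$. We take $q=n+1$, so that $N$ is empty. In Step 3 we round each new $\ell$ up to a power of two, which leaves the number of iterations $O(\log P)$.

Call a positive number \emph{moderate} if it lies between $2^{-O(P)}$ and $2^{O(P)}$. Let $\zeta=2^{-CP}$, where $C$ is large compared with these constants. Consider a formula of constant depth built from sums of at most $nd$ terms, products, maxima, square roots, and divisions by numbers of size at least $\zeta^{O(1)}$. On inputs of size $2^{O(P)}$, fixed point arithmetic with $O(P)$ bits evaluates it to within $\zeta^{O(1)}$, for any desired constant exponent. We check that each part of the algorithm tolerates such errors.

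\emph{The sketch.} This is the only long sequential computation. In each update of Lemma~\ref{lem:sketch}, let $y_+$ be the exact update of the current rounded vector. We compute a rounded $y'$ with $y'y'^\top$ within $O(\zeta/n)$ of $y_+y_+^\top$ in trace norm. If the computed gap $\lambda-\lambda'$ is below $\zeta/n$, we take $y'=0$. Otherwise the update is a formula of the kind above: the eigenvector is the normalized longer column of the Gram matrix minus $\lambda'\mI$. The errors add up, so the decomposition in that lemma holds with an extra term of trace norm $O(\zeta)$. Its proof then gives
\begin{equation}\label{eq:vapprox}
\tr\mA-v^\top\mA v\le2\tail(\mA)+O(\zeta).
\end{equation}

\emph{The search.} In the original units, the points $p$ and the candidates $c$ in the pruning loop have integer coordinates. So their distances to each other and to the data are compared exactly, and each is zero or moderate. Thus all radii passed to $\Locate$ are moderate.

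With \eqref{eq:vapprox}, Step 1 in the proof of Lemma~\ref{lem:ball} gives a distance $O(\tau+\sqrt\zeta)$. Given $v$, the rest of $\Ball$ is a formula of constant depth followed by a comparison of function values. Hence Lemma~\ref{lem:ball} holds with an additive error $2^{O(P)}\zeta$.

An integer triangle has area at least $\frac12$, so $s_0$ is moderate. By Lemma~\ref{lem:weis}(a) and (b), with $c=x_*$ and $\ell=\norm{x-x_*}$, the amount subtracted in \eqref{eq:margin} is moderate. It exceeds the additive error, so Lemma~\ref{lem:locate} remains valid. The comparisons of $\norm{x-c}$ with $2R$ and of $\norm{a_i-x}$ with $R/10$ may be decided either way when they are within $\zeta$ of a tie, because the constants in Lemmas~\ref{lem:locate} and~\ref{lem:sep} have slack. In total, $\Separate$ costs $O(ndP\log P\log(nP))$ bit operations.

\emph{The Newton steps.} We need $\hat x=b-\mH^{-1}g$, in the notation of \eqref{eq:H}, to within the moderate error $\sqrt\eta\,\ell$. The $r_i$, the number $\kappa$, and $\lambda_{\min}(\mH)\ge\eta\nu$ are all moderate. Compute $v$ satisfying \eqref{eq:vapprox}, and let $\mZ$ have rows $\sqrt{w_i/(\kappa r_i)}\,(\mP_vu_i)^\top$. Then
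\[
\kappa\norm{\mZ}^2=\norm{\mP_v\mA\mP_v}\le\min\{\tr\mA-\tail(\mA),\ 2\tail(\mA)+O(\zeta)\}\le\tfrac23\tr\mA+O(\zeta)\le\tfrac34\kappa.
\]
The matrix $\mK=\kappa(\mI-\mZ^\top\mZ)$ agrees with $\mP_v\mH\mP_v$ on $v^\perp$. Let $h_1=\mK^{-1}\mP_vg$ and $h_2=\mK^{-1}\mP_v\mH v$. Block elimination gives
\[
\mH^{-1}g=h_1+\alpha(v-h_2),\qquad\alpha=\frac{v^\top(g-\mH h_1)}{v^\top\mH(v-h_2)}.
\]
The denominator equals $1/(v^\top\mH^{-1}v)\ge\lambda_{\min}(\mH)$, so it is moderate. It therefore suffices to know $h_1$ and $h_2$ to $O(P)$ bits. After scaling the right hand sides, Lemma~\ref{lem:refine} achieves this in $O(ndP\log^2(ndP))$ bit operations. There are $O(\log P)$ Newton steps, and the theorem follows.
\end{proof}

\section{Lower Bounds}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Give weight $2$ to $(0,\pm1)$ and weight $1$ to $(1,\pm1)$. By symmetry the median is a point $(\alpha,0)$, and $2\alpha/\sqrt{\alpha^2+1}=(1-\alpha)/\sqrt{(1-\alpha)^2+1}$. So $\alpha$ is a root of
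\[
3X^4-6X^3+6X^2+2X-1\equiv(X-3)(3X^3+3X^2+X+5)\pmod7.
\]
The cubic factor has no root modulo $7$, and the quartic does not vanish at $\pm1$ or $\pm\frac13$. Hence the quartic is irreducible over $\mathbb Q$. By Dedekind's theorem its Galois group contains a $3$-cycle. It follows that $\alpha$ is not in the field $\mathbb K$ of real numbers constructible by square roots.

Suppose that an algorithm halts after $t$ operations on this instance with accuracy $\epsilon_0$. Let $S$ be the set of accuracies for which it follows the same branches. Then $S$ is defined by an existential formula with $O(t)$ variables and $O(t)$ conditions of degree at most $2$, with bounded integer coefficients. By quantifier elimination \cite[Theorem 14.16]{BPR}, such a set is defined by sign conditions on univariate integer polynomials of degree and bit size $2^{O(t)}$. Their nonzero roots have absolute value at least $2^{-2^{Ct}}$, where $C$ depends only on the program.

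Assume for contradiction that $\epsilon_0<2^{-2^{Ct}}$. Then $S\supseteq(0,\epsilon_0]$. For small $\epsilon>0$, every number computed along this branch is a convergent Laurent series in $\epsilon^{1/2^t}$ with coefficients in $\mathbb K$. This follows by induction on the steps: field operations preserve the form, and the square root of a nonnegative series at most doubles the denominator of the exponents. As $\epsilon\to0$ the output tends to the unique median. So $\alpha$ is the constant term of such a series, and $\alpha\in\mathbb K$, a contradiction. Hence $t\ge\frac1C\log\log\frac1{\epsilon_0}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
The function $Q(h)=-\ip zh+\frac12h^\top(\mI-\mU^\top\mU)h$ is $\frac12$-strongly convex. Its minimizer $h_*$ is the desired solution, and $\norm{h_*}\le2$. Apply Lemma~\ref{lem:virtual} to the rows of $\mU$, with $\kappa=1$ and $\Lambda=600/\delta^2$. The error on $B(0,3)$ is at most $36/\Lambda$. So for $h\in\R^d$ with $\norm{h-h_*}=\delta$,
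\[
\widetilde Q(h)-\widetilde Q(h_*)\ge\delta^2/4-72/\Lambda\ge\delta^2/8.
\]
By convexity the same bound holds when $\norm{h-h_*}>\delta$. Projecting onto $\R^d$ does not increase $\widetilde Q$, and $\min\widetilde Q\le\widetilde Q(0)\le2\Lambda^2$. Any relative error below $\delta^2/(16\Lambda^2)$ therefore suffices.
\end{proof}

\section{Technical Facts}\label{app:tech}

The first lemma is the two-row case of Frequent Directions \cite{Lib,GLPW}. We include the proof because we use the trace bound and the stability of the update.

\begin{lemma}\label{lem:sketch}
Let $\mA=\sum_{i\in[n]}z_iz_i^\top$ with $z_i\in\R^d$. In time $O(nd)$ one can compute $y$ such that $\mE=\mA-yy^\top$ satisfies $0\preceq\mE\preceq\tail(\mA)\mI$ and $\tr\mE\le2\tail(\mA)$. The unit vector $v=y/\norm y$, taken arbitrarily if $y=0$, satisfies $\sum_i\norm{\mP_vz_i}^2=\tr\mA-v^\top\mA v\le2\tail(\mA)$.
\end{lemma}
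\begin{proof}
Start with $y=0$ and process the $z_i$ in order. Let $\lambda\ge\lambda'$ be the eigenvalues of the $2\times2$ Gram matrix of $y$ and $z_i$, and let $(s_1,s_2)$ be a unit eigenvector for $\lambda$. Replace $y$ by $y_+=\sqrt{1-\lambda'/\lambda}\,(s_1y+s_2z_i)$, or by $0$ if $\lambda=0$. Then $yy^\top+z_iz_i^\top-y_+y_+^\top$ is $\lambda'$ times an orthogonal projection of rank two.

Let $\Delta$ be the sum of all the $\lambda'$. Summing over the updates gives $0\preceq\mE\preceq\Delta\mI$ and $\tr\mE=2\Delta$. So $\lambda_{\max}(\mA)\le\norm y^2+\Delta=\tr\mA-\Delta$, which means $\Delta\le\tail(\mA)$. Finally, $v^\top\mA v\ge\norm y^2=\tr\mA-2\Delta$.
\end{proof}

The next lemma writes certain quadratics as geometric median objectives, up to a small error. We identify $\R^d$ with $\R^d\times\{0\}\subset\R^{d+1}$.

\begin{lemma}\label{lem:virtual}
Let $Q(h)=\ip gh+\frac12h^\top\big(\kappa\mI-\sum_{j=1}^sy_jy_j^\top\big)h$ on $\R^d$, where $\kappa>\sum_j\norm{y_j}^2$, and let $\Lambda>0$. In time $O((s+1)d)$ one can construct at most $2s+3$ weighted points in $\R^{d+1}$, symmetric about $\R^d$, with the following property. Their objective $\widetilde Q$ has $\widetilde Q(0)=\kappa\Lambda^2+\norm g\Lambda$, and for $h\in\R^d$ with $\norm h\le\Lambda/2$,
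\[
\big|\widetilde Q(h)-\widetilde Q(0)-Q(h)\big|\le\big(\kappa\norm h^3+\norm g\,\norm h^2\big)/\Lambda.
\]
\end{lemma}
\begin{proof}
Discard any zero vectors. Let $\alpha_j=\norm{y_j}^2$ and $v_j=y_j/\norm{y_j}$. Let $\alpha_0=\kappa-\sum_{j\ge1}\alpha_j$, and let $v_0$ be the last coordinate vector of $\R^{d+1}$. For $h\in\R^d$, the quadratic part of $Q$ equals $\frac12\sum_{j\ge0}\alpha_j\norm{\mP_{v_j}h}^2$.

Put weight $\alpha_j\Lambda/2$ at each of the points $\pm\Lambda v_j$, and put weight $\norm g$ at $-\Lambda g/\norm g$. The linear terms of each pair cancel. Apply Lemma~\ref{lem:norm}(c) to the pairs and Lemma~\ref{lem:norm}(b) to the last point.
\end{proof}

We close with the standard guarantee for projected gradient descent.

\begin{lemma}\label{lem:gd}
Let $F$ be convex, with $\beta$-Lipschitz gradient on a closed convex set $K$. Run $T$ steps of projected gradient descent with step size $1/\beta$ from $x_0\in K$. Then $F(x_T)\le F(y)+\beta\norm{x_0-y}^2/(2T)$ for every $y\in K$.
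\end{lemma}
\begin{proof}
Smoothness, convexity and the optimality condition for the projection give
\[
F(x_{k+1})\le F(y)+\tfrac\beta2\big(\norm{x_k-y}^2-\norm{x_{k+1}-y}^2\big)\quad\text{for all }y\in K.
\]
Taking $y=x_k$ shows that $F(x_k)$ is nonincreasing. Summing over $k$ gives the claim.
\end{proof}

\end{document}
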